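# Beating dark-dark solitons in trapped Bose-Einstein condensates: stability at every interaction strength and persistence beyond the Manakov limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study beating dark-dark solitons of a two-component condensate in a harmonic trap. For equal scattering lengths, we prove that all their Floquet multipliers lie on the unit circle, for every atom number, trap strength and mixing angle. The frequency of the single negative-energy mode never exceeds the trap frequency or the beating frequency. When the bright progenitor holds at least half of the atoms, the solitons are also nonlinearly stable. Finally, a dense set of them continues to exact periodic orbits for all scattering lengths sufficiently close to equal.

## I. Introduction

Two-component condensates support dark-bright (DB) solitons, in which a density notch in one species confines the other. These states were analyzed in a trap by Busch and Anglin [1] and later observed [2]. With equal scattering lengths (the Manakov limit), a spin rotation turns a DB soliton into a beating dark-dark (DD) soliton, whose two densities oscillate in time [3]. Such waves have been seen in counterflow experiments [4].

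Yan et al. [5] computed beating DD solitons as periodic orbits of the trapped Manakov model, and found every orbit that they examined to be Floquet stable. Their simulations suggested that the beating survives slightly unequal couplings, although they remarked that periodic orbits then cease to exist. Later studies extended the construction and the numerical evidence [6,7].

The closest analytical work is that of Xu, Kevrekidis and Kapitula [8], who treated the trapped DB soliton to first order about the linear limit. They showed that it has one negative-energy mode, and that an arbitrarily small mismatch of the couplings can drive this mode into an oscillatory instability. Index counts do not exclude the same instability in the Manakov model at finite atom number, and we know of no earlier proof that does. Recent work addresses other questions, such as existence without a trap [9] or states whose components share one profile [10].

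Here we settle the Floquet problem for the whole trapped family. Section II constructs the solitons and establishes some monotonicity properties of their profiles. Section III proves the main result, Theorem 1, on stability. Section IV constructs exact periodic orbits for unequal scattering lengths, and section V lists what remains open.

## II. Trapped dark-bright and dark-dark solitons: theoretical background

### A. The model and the soliton family

Rescaling sets the trap frequency $\Omega$ to one, so that

$$i\partial_tu_j=hu_j+\sum_{l=1}^2g_{jl}|u_l|^2u_j,\qquad h=-\tfrac12\partial_x^2+\tfrac12x^2,\qquad g_{12}=g_{21}.\tag{1}$$

Until section IV we take $g_{jl}=1$. The energy is then $E=\langle\mathbf u,h\mathbf u\rangle+\frac12\int|\mathbf u|^4$, and the flow is global in the space $\Sigma$ of functions with $f,f',xf\in L^2$. Integrals without limits run over $\mathbb R$.

Fix $N_b,N_d>0$ and minimize $E$ over real pairs $w=(b,d)$ with $b$ even, $d$ odd, $\int b^2=N_b$ and $\int d^2=N_d$. A minimizer exists because $\Sigma$ embeds compactly in $L^2\cap L^4$. It can be chosen with $b,d>0$ on $x>0$, and it solves

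$$Hb=\mu_bb,\qquad Hd=\mu_dd,\qquad H=h+\rho,\qquad\rho=b^2+d^2.\tag{2}$$

Thus $b,d$ are the first two eigenfunctions of $H$, and $\omega=\mu_d-\mu_b>0$. This is the DB soliton. Define

$$L_-=\operatorname{diag}(H-\mu_b,\,H-\mu_d),\qquad L_+=L_-+2ww^{T}.$$

We call a pair *symmetric* if its parities are (even, odd), and *antisymmetric* if they are (odd, even). On symmetric pairs, $L_-\ge0$ with kernel spanned by $(b,0)$ and $(0,d)$. It follows that $L_+>0$ there.

Any competitor $\tilde w$ satisfies $E(\tilde w)-E(w)=\langle\tilde w,L_-\tilde w\rangle+\frac12\|\tilde\rho-\rho\|^2$, so the soliton is unique up to signs. Since $L_+>0$, the implicit function theorem makes it analytic in $(\mu_b,\mu_d)$. The Jacobian $\partial(N_b,N_d)/\partial(\mu_b,\mu_d)$ is twice the matrix of $L_+^{-1}$ on $(b,0),(0,d)$, and is positive definite. Either pair of parameters therefore gives analytic local coordinates. By compactness and uniqueness, $H$ and its normalized eigenfunctions are continuous up to the boundary of the quadrant $N_b,N_d\ge0$.

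The beating DD soliton with mixing angle $\chi$ is $\mathbf u=e^{-i\mu_dt}\mathbf v^0$, where

$$\mathbf v^0=\begin{pmatrix}\cos\chi&-\sin\chi\\ \sin\chi&\cos\chi\end{pmatrix}\begin{pmatrix}d\\ b\,e^{i\omega t}\end{pmatrix}.\tag{3}$$

Its period is $T=2\pi/\omega$, and its densities contain the beating terms $\mp bd\sin2\chi\cos\omega t$.

### B. The shape of the profile

Write $w=\sqrt\rho\,(\cos\alpha,\sin\alpha)$ and $a=\alpha'$. The Wronskian $W=bd'-db'=\rho a$ obeys $W'=-2\omega bd$, so it is positive. Put

$$\beta=-\frac{\rho'}{2\rho},\quad m=-\frac{W'}W,\quad n=-\frac{a'}a,\quad c=\omega\cos2\alpha,\quad k=\frac1\rho\int_x^\infty x\rho\,dx,\quad\theta=a^2+\frac{\beta'}2,$$

and also $r=-k'$ and $s=mk-x$. The functions $a,c,k,\theta$ are even, while $\beta,m,n,r,s$ are odd. For $x>0$ we have $m>0$.

At infinity $b$ and $d$ have the usual Weber asymptotics, proportional to $x^{\mu_j-1/2}e^{-x^2/2}$. All the functions just defined, and their derivatives, therefore grow at most polynomially. Boundary terms at infinity that carry a factor $\rho$ or $W$ vanish.

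We have $\rho\theta=|w'|^2-\rho''/4$, and Eq. (2) gives $(\rho\theta)'=-\rho(x+\rho')$. Hence $k=\theta+\rho/2$. Together with $W'=-2\omega bd$, this yields

$$\begin{gathered}m=n+2\beta,\qquad m^2a^2+c^2=\omega^2,\qquad c'=-2ma^2,\qquad m'=2c+mn,\\ r=x-2\beta k,\qquad nk=r+s,\qquad\beta'=2k-\rho-2a^2.\end{gathered}\tag{4}$$

Differentiating these relations gives

$$\begin{gathered}\beta''=-2r+2\beta\rho+4na^2,\qquad(\rho r)'=\rho(1-2\beta'k),\qquad(Wn)'=2W(c-\beta'),\\ (Ws)'=W(2ck-1),\qquad(\rho a^2m')'=-4\rho a^2m\theta.\end{gathered}\tag{5}$$

One more derivative gives $r''-2\beta r'=(12k-2\rho-16a^2)r-2x\rho-8a^2s$. Equivalently,

$$\mathsf Yr=\tfrac14x\rho^2+\rho a^2(s+2r),\qquad\mathsf Yy:=-\tfrac18(\rho y')'+\rho\left(\tfrac32\theta+\tfrac12\rho\right)y.\tag{6}$$

**Lemma 1.** *For $x>0$ we have $b'<0$ and $m',n,r,s>0$. Also $s'(0)>0$.*

*Proof.* The function $\zeta=b'/b$ vanishes at $0$, tends to $-\infty$, and satisfies $\zeta''+2\zeta\zeta'=2(x+\rho')$. Suppose it had a nonnegative maximum at some $x>0$. There $d'/d=\zeta+W/(bd)>0$, so $\rho'>0$ and $\zeta''>0$, which is impossible. Hence $b'<0$.

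The function $S=\rho\theta$ vanishes at infinity and satisfies $(S'/\rho)'=4S-1-4|w'|^2$. It cannot have a nonpositive minimum, so $\theta>0$. By (5), $\rho a^2m'$ decreases to zero, so $m'>0$. Since $mn=m'-2c$, we have $n>0$ wherever $c\le0$.

Next we show that $n\ge0$ on $x>0$ implies all the remaining strict inequalities. Suppose that $r<0$ on a maximal interval $(x_1,x_2)$, so that $\rho r$ vanishes at both ends. There $k'>0$ and $\beta=(x-r)/2k>0$, and so $\beta''>0$ by (5). At $x_1$ we have $(\rho r)'\le0$, that is, $2\beta'k\ge1$. Thus $2\beta'k>1$ throughout the interval and $\rho r$ is strictly decreasing, a contradiction. Hence $r\ge0$, and $k$ is nonincreasing.

It follows that $2ck-1$ decreases strictly while $c>0$, and is negative afterwards. Its integral against $W$ over $x>0$ is zero by (5), so it changes sign once, from positive to negative. This gives $s>0$ and $s'(0)>0$. Equation (6) now excludes a zero of $r$ at $x>0$. Finally, $nk=r+s$ gives $n>0$ and $n'(0)>0$.

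To finish, follow the solitons with atom numbers $\tau(N_b,N_d)$, $0\le\tau\le1$. Consider the property that $n>0$ on $x>0$ and $n'(0)>0$. It holds at $\tau=0$, where $n=2x/(x^2+N_b/2N_d)$. It is closed in $\tau$ by the preceding argument. It is also open, because it needs checking only on a bounded interval $[0,R]$ with $c(R)<0$. It therefore holds at $\tau=1$. ∎

## III. Stability of dark-dark solitons as periodic orbits in the Manakov model

### A. The Floquet problem

Perturb the DB components as $e^{-i\mu_jt}(w_j+p_j+iq_j)$. The linearized equations are

$$p_t=L_-q,\qquad q_t=-L_+p,\tag{7}$$

and they conserve the energy $\langle p,L_+p\rangle+\langle q,L_-q\rangle$. Rotations commute with the flow and $e^{i\omega T}=1$. The monodromy operator of (3) is therefore conjugate to the time-$T$ map of (7). Its multipliers are $e^{\lambda T}$, where $\lambda$ runs over the eigenvalues of (7).

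On antisymmetric pairs, $L_-$ is invertible and has exactly one negative eigenvalue, with eigenvector $(0,b)$. Thus

$$[p,\tilde p]=\langle p,L_-^{-1}\tilde p\rangle$$

is a nondegenerate form with exactly one negative direction. In this sector the eigenvalue problem reads

$$L_+p=zL_-^{-1}p,\qquad z=-\lambda^2.\tag{8}$$

Two solutions come from symmetries. The dipole (Kohn) mode $w'$ has $z=1$, because $L_+w'=-xw$ and $L_-(xw)=-w'$. The rotation mode $Jw:=(d,-b)$ has $z=\omega^2$. They satisfy

$$[w',w']=\tfrac12(N_b+N_d),\qquad[Jw,Jw]=\frac{N_d-N_b}{\omega},\qquad[w',Jw]=0.\tag{9}$$

**Theorem 1.** *Let $N_b,N_d>0$ and $\chi$ be arbitrary.*

1. *Every eigenvalue of (7) is purely imaginary. All Floquet multipliers of the beating soliton (3) lie on the unit circle.*
2. *If $N_b\ne N_d$, solutions of (7) stay bounded in $\Sigma$, apart from a linear drift of the two phases. Exactly one mode has negative energy. For $N_b>N_d$ it is the rotation mode, and $\omega<1$. For $N_d>N_b$ its frequency obeys $0<\nu_a<\min(1,\omega)$.*
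3. *If $N_b\ge N_d$, the $U(2)$ orbit of $w$, which contains the solitons (3), is nonlinearly stable in $\Sigma$. Solutions that start close enough to it remain close for all time.*

The first two parts rest on one inequality.

**Proposition 1.** *Let $z_*=\min(1,\omega^2)$. Every antisymmetric $p$ with components in $\Sigma$ satisfies*

$$M(p):=\langle p,L_+p\rangle-z_*[p,p]\ge0.$$

*Equality can hold only on the span of $w'$ and $Jw$. Moreover, $\omega\ge1$ implies $N_d>N_b$.*

### B. Displacement and rotation variables

Let $p$ be real, smooth, compactly supported and antisymmetric. Define the even, compactly supported functions

$$\xi=\frac2\rho\int_x^\infty w\cdot p\,dx,\qquad\psi=\frac{Jw\cdot p}\rho-a\xi,$$

and put $y=\xi'$. Then

$$p=-\xi w'-\tfrac12yw+\psi Jw.$$

Here $\xi$ displaces the cloud and $\psi$ rotates the local spin. To any even $\psi$ that grows at most polynomially with its derivatives, we attach

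$$\gamma=\frac1W\int_x^\infty W\psi'\,dx,\qquad\phi=\psi+\gamma.$$

These satisfy $\psi'=m\gamma-\gamma'$, $\phi'=m\gamma$ and $(W\phi)'=W'\psi$.

The vector $p$ is tangent to the path

$$\rho_\tau(x+\tau\xi)=\frac{\rho}{1+\tau y},\qquad\alpha_\tau(x+\tau\xi)=\alpha-\tau\psi.$$

Along this path, $E-\mu_bN_b-\mu_dN_d$ equals

$$\int\rho\left[\frac{\big(\beta+\frac{\tau y'}{2(1+\tau y)}\big)^2+(a-\tau\psi')^2}{2(1+\tau y)^2}+\frac{(x+\tau\xi)^2}2+\frac{\rho}{2(1+\tau y)}-\mu_d+\omega\cos^2(\alpha-\tau\psi)\right].$$

Since $w$ is a critical point, the coefficient of $\tau^2$ is $\langle p,L_+p\rangle$. Integrating its $yy'$ term by parts gives

$$\langle p,L_+p\rangle=\int y\,\mathsf Yy+\int\rho\left[2ay\psi'+\tfrac12\psi'^2-c\psi^2+\tfrac12\xi^2\right].\tag{10}$$

We next compute $[p,p]$. The displacement part of $p$ is $L_-(\Phi w)$ with $\Phi=\int_0^x\xi$, and $w\cdot Jw=0$. Therefore

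$$[p,p]=\tfrac12\int\rho\xi^2+\mathcal R(\psi),\qquad\mathcal R(\psi):=[\psi Jw,\psi Jw].\tag{11}$$

For $q=L_-^{-1}(\psi Jw)$, one integration gives

$$b^2(q_b/b)'=-d^2(q_d/d)'=W\phi/\omega.$$

Also $\mathcal R=-\frac1{2\omega}\int(W\phi)'(q_b/b-q_d/d)$. We integrate by parts using Hadamard's finite part (f.p.) at $x=0$. The boundary expressions are odd with a simple pole, so they contribute nothing. The result is

$$\mathcal R(\psi)=2\,\mathrm{f.p.}\!\int\frac{\rho\phi^2}{m^2}=\frac1{\omega^2}\int\rho c\,(\gamma^2-\psi^2).\tag{12}$$

The second form follows from $2\omega^2\rho/m^2=-W(\cot2\alpha)'$ and $(W\phi^2)'=Wm(\gamma^2-\psi^2)$.

Combining (10)–(12), we obtain

$$M(p)=\mathcal M(y,\psi)+\frac{1-z_*}2\int\rho\xi^2+(\omega^2-z_*)\,\mathcal R(\psi),\tag{13}$$

where

$$\mathcal M(y,\psi)=\int y\,\mathsf Yy+\int\rho\left[2ay\psi'+\tfrac12\psi'^2-c\gamma^2\right].$$

Two positive supersolutions give a lower bound for $\mathcal M$.

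**Lemma 2.** *Let $\hat y$ be odd and $\hat\psi$ even, both smooth and of polynomial growth with their derivatives. Let $\hat\gamma$ be attached to $\hat\psi$, and set*

$$Z=\hat\psi'-2a\hat y,\qquad F=\mathsf Y\hat y-W\hat\psi',\qquad G=\Big(\frac Z{2a}\Big)'-\frac{c\hat\gamma}a.$$

*Suppose that $\hat y,Z,F>0$ and $G\ge0$ on $x>0$, and that $Z'(0)>0$. Then*

$$\mathcal M(y,\psi)\ge\int\left[\frac F{\hat y}\,y^2+\frac{W\hat\psi'}{\hat y}\Big(y+\frac{\hat y}{\hat\psi'}\psi'\Big)^2\right]+\mathcal S(\psi),\tag{14}$$

*where*

$$\mathcal S(\psi)=\int\rho\left[\frac Z{2\hat\psi'}\psi'^2-c\gamma^2\right]\ge0,\qquad\mathcal S(\hat\psi,\psi)=\int GW\gamma.\tag{15}$$

*Proof.* We use Picone's inequality: if $P,\hat f>0$ and $f$ has compact support, then

$$\int(Pf'^2+Qf^2)\ge\int\frac{-(P\hat f')'+Q\hat f}{\hat f}\,f^2.$$

Since $y(0)=0$, it applies to $y$ on each half-line by approximation. It gives $\int y\,\mathsf Yy\ge\int(F+W\hat\psi')y^2/\hat y$. Completing the square then gives (14).

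In the variable $\Gamma=W\gamma$ we have $\mathcal S=\int(P\Gamma'^2+Q\Gamma^2)$, with

$$P=\frac{\rho Z}{2W^2\hat\psi'}>0,\qquad Q=-\frac{\rho c}{W^2}.$$

The function $\hat\Gamma=\int_x^\infty W\hat\psi'$ is positive on $\mathbb R$, and $-(P\hat\Gamma')'+Q\hat\Gamma=G$. This proves both statements in (15). The condition of compact support is removed by cutting off $\gamma$, since $0<Z/\hat\psi'\le1$. ∎

### C. Proof of Proposition 1

Put $\epsilon=\omega^2-1$. The supersolutions depend on the sign of $\epsilon$.

**Slow beating, $\omega\le1$.** Take

$$\hat y=an,\qquad\hat\gamma=a^2,\qquad\hat\psi'=(m+2n)a^2.$$

Then $Z=ma^2$, and $G=\frac12(\omega\sin2\alpha)'-ca=0$. Lemma 1 gives $\hat y>0$. From (4) and (5),

$$\rho\hat y'=2W(c+\beta n-\beta'),\qquad(\rho\hat y')'=2W(2\beta'n-cn-2ma^2-\beta'').$$

Substituting for $\beta'$ and $\beta''$ gives

$$F=\tfrac14m\rho W+\tfrac12\mathcal E,\qquad\mathcal E=W\left(s-ma^2+\tfrac12cn\right).$$

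The same identities give $\mathcal E'=W(c\rho+\epsilon)$.

On $x>0$, the function $c\rho=\omega(b^2-d^2)$ decreases strictly wherever it is positive. This is clear if $\rho'\le0$, since $c'<0$. If $\rho'>0$, then $b'<0$ forces $d'>0$, with the same conclusion.

Since $\epsilon\le0$, it follows that $\mathcal E'$ can change sign only from positive to negative. As $\mathcal E$ vanishes at $0$ and at infinity, $\mathcal E\ge0$. Hence $F>0$ and Lemma 2 applies. The last term of (13) vanishes, so $M(p)$ is at least the integral in (14).

**Fast beating, $\omega\ge1$.** Take $\hat y=r$ and $\hat\psi=-ak$. Then $\hat\psi'=a(s+2r)$ and $Z=as$, and (6) gives $F=\frac14x\rho^2$. The conditions on $\hat y$, $Z$ and $F$ hold by Lemma 1.

Let $\Pi=m'+\rho$, which is positive. By (4) and (5), $\Pi'=(m+n)\Pi-4mk$, and therefore

$$\hat\gamma=a\left(k-\tfrac14\Pi\right),\qquad G=\tfrac12(ms-1)+\tfrac14c\Pi.$$

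We also have

$$\Big(\frac{Wc}m\Big)'=-W\Big(c+2a^2+\frac{cm'}{m^2}\Big),\qquad\Big(\frac{Wc\Pi}m\Big)'=-\frac{2\omega^2W\Pi}{m^2}-4Wck.$$

Using the formula for $(Ws)'$, we arrive at

$$\Big(\frac{WG}m\Big)'=-\frac W{2m^2}\,(\rho+\epsilon\Pi).\tag{16}$$

Thus $WG/m$ decreases to zero on $x>0$. Hence $G>0$ and Lemma 2 applies.

By (13), it remains to prove that $\mathcal S+\epsilon\mathcal R\ge0$, although $\mathcal R$ is indefinite. The argument is in the spirit of Temple's eigenvalue bound. Set

$$\psi_*=\tfrac12W-\epsilon\hat\psi.$$

The function $\gamma$ attached to $\psi=W$ is $-W/2$, so $\phi_*=\frac14a(\rho+\epsilon\Pi)$. Insert $\gamma=\phi'/m$ in (15) and integrate by parts. By (16) and (12), for every $\psi$,

$$\mathcal S(\hat\psi,\psi)=\mathrm{f.p.}\!\int\frac W{2m^2}(\rho+\epsilon\Pi)\,\phi=\mathcal R(\psi_*,\psi).\tag{17}$$

Now take $\psi=\psi_*$ and evaluate the left side by (15). Since $\mathcal S(\hat\psi)=\int GW\hat\gamma>0$,

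$$\mathcal R(\psi_*)=-\tfrac14\int GW^2-\epsilon\,\mathcal S(\hat\psi)<-\epsilon\,\mathcal S(\hat\psi)\le0.\tag{18}$$

The form $[\cdot,\cdot]$ has only one negative direction, so $\mathcal R$ is positive on the $\mathcal R$-orthogonal complement of $\psi_*$. Hence

$$\mathcal R(\psi)\ge\frac{\mathcal R(\psi_*,\psi)^2}{\mathcal R(\psi_*)}.$$

The Cauchy–Schwarz inequality for $\mathcal S$, together with (17) and (18), now gives

$$\mathcal S(\psi)+\epsilon\mathcal R(\psi)\ge\mathcal R(\psi_*,\psi)^2\left[\frac1{\mathcal S(\hat\psi)}-\frac\epsilon{|\mathcal R(\psi_*)|}\right]\ge0.$$

Again $M(p)$ is at least the integral in (14). Moreover, (17) gives $\mathcal R(\psi_*,1)=0$. Thus $\mathcal R(1)>0$, which means $N_d>N_b$ by (9).

**Conclusion.** In both cases, the lower bound by the integral in (14) extends to all antisymmetric $p$ in $\Sigma$, by density and Fatou's lemma. If $M(p)=0$, it forces $y=\psi'=0$. Then $p$ is a combination of $w'$ and $Jw$. ∎

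### D. Proof of Theorem 1

**The symmetric sector.** The conserved energy controls $p$, and controls $q$ modulo $\ker L_-$. The two remaining coordinates are the phases, which grow at most linearly. All eigenvalues in this sector are therefore imaginary.

**A negative direction of $L_+$.** From (2) we compute

$$L_+(0,d')=(2bdd',\,-xd-2bb'd),\qquad L_+(WJw)=4\omega bd\,(d',-b').$$

With $f=d'+Wb/2\omega$, these combine to give

$$L_+\left(-\frac{Wd}{2\omega},\,f\right)=(0,-xd).$$

Write $f=f_+-f_-$ in terms of its positive and negative parts, and note that $f(0)>0$. The antisymmetric pair $p=(-Wd/2\omega,\,f_+)$ then satisfies

$$\langle p,L_+p\rangle=-\int xd\,f_+-\frac1\omega\int Wbd^2f_-<0.\tag{19}$$

**Part 1.** Let $p$ solve (8) with $z\ne z_*$. The kernel of $M\ge0$ is the eigenspace of $z_*$, so

$$0<M(p)=(z-z_*)[p,p].$$

Thus $z$ is real.

Suppose that $z\le0$. Then $[p,p]<0$ and $\langle p,L_+p\rangle\ge0$. On the $[\cdot,\cdot]$-orthogonal complement of $p$, the form $[\cdot,\cdot]$ is positive, so $L_+\ge0$ there by Proposition 1. The two subspaces are also orthogonal with respect to $L_+$. Hence $L_+\ge0$ on the whole sector, contradicting (19).

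So $z>0$ and $\lambda$ is imaginary. In particular, $L_+$ is invertible in both sectors.

**Part 2.** Let $N_d>N_b$. By (9), $[\cdot,\cdot]$ is positive on $\ker M$. Hence $L_+-zL_-^{-1}$ is positive definite for $z$ slightly below $z_*$.

Let $z_a$ be the smallest $z$ for which this operator is nonnegative. Then $0<z_a<z_*$ by (19). The operator has discrete spectrum, so $z_a$ is an eigenvalue of (8). Its eigenvector $p_a$ has $[p_a,p_a]<0$, because $M(p_a)>0$. We set $\nu_a=\sqrt{z_a}$.

If $N_b>N_d$, then $\omega<1$ by Proposition 1, and we take $p_a=Jw$.

In either case, the coordinates $[p,p_a]$ and $\langle q,p_a\rangle$ perform a harmonic oscillation of negative energy. On the invariant subspace where both vanish,

$$\langle p,L_+p\rangle\ge z_*[p,p]>0,\qquad\langle q,L_-q\rangle=[L_-q,L_-q]>0$$

for nonzero $p$ and $q$. There the conserved energy is equivalent to the squared $\Sigma$ norm, which proves boundedness.

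**Part 3.** We adapt the energy-Casimir argument for mixed states [11]. The Gram matrix $\langle u_i,u_j\rangle$ is conserved. Let $N_+\ge N_-$ be its eigenvalues.

Expand $\mathbf u=\sum_l\mathbf A_le_l$ in the normalized eigenfunctions of $H$, with eigenvalues $\lambda_l$ and coefficients $\mathbf A_l\in\mathbb C^2$. The Gram matrix is then $\sum_l\mathbf A_l\mathbf A_l^\dagger$. Testing it on $\mathbf A_0$ gives

$$|\mathbf A_0^\dagger\mathbf A_1|^2\le|\mathbf A_0|^2\left(N_+-|\mathbf A_0|^2\right).\tag{20}$$

Expanding the energy gives

$$\begin{aligned}&E(\mathbf u)-E(w)-\mu_b(N_+-N_b)-\mu_d(N_--N_d)\\&\qquad=\omega\left(N_+-|\mathbf A_0|^2\right)+\sum_{l\ge2}(\lambda_l-\mu_d)|\mathbf A_l|^2+\tfrac12\big\||\mathbf u|^2-\rho\big\|^2.\end{aligned}$$

The left side is conserved and continuous, and it vanishes on the orbit of $w$ when $N_b\ge N_d$. Every term on the right is nonnegative.

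For data near the orbit, the modes $l\ge2$ therefore stay small in $\Sigma$. Also $|\mathbf A_0|^2$ and $|\mathbf A_1|^2$ stay near $N_b$ and $N_d$. By (20), $\mathbf A_0$ and $\mathbf A_1$ stay nearly orthogonal. This is closeness to the orbit. ∎

## IV. Beating dark-dark solitons away from the Manakov limit

For unequal $g_{jl}$, rotations no longer map solutions to solutions. We use instead the equal spacing of the trap levels, which removes small divisors when $\omega$ is rational. A similar device is classical for nonlinear wave equations [12].

Set $A=L_-+ww^T$ and

$$\mathcal B_l=\begin{pmatrix}A-l\omega&ww^T\\ ww^T&A+l\omega\end{pmatrix},\qquad l\ge1.$$

The kernel of $\mathcal B_l$ consists of the modes of (7) with frequency $l\omega$. We call $(N_b,N_d)$ *nonresonant* if the following conditions hold:

- $N_b\ne N_d$ and $\omega$ is rational;
- $\mu_d-\frac12\notin\mathbb Z+\omega\mathbb Z$;
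- $\ker\mathcal B_1$ is spanned by the rotation mode, and $\mathcal B_l$ is invertible for all $l\ge2$.

**Theorem 2.** *Nonresonant pairs are dense in the quadrant $N_b,N_d>0$. Fix such a pair and an angle with $\sin2\chi\ne0$. For all couplings $g_{jl}$ sufficiently close to $1$, Eq. (1) has an exact solution*

$$u_1=e^{-i(\mu_d+\sigma)t}v_1,\qquad u_2=e^{-i(\mu_d-\sigma)t}v_2,\qquad\mathbf v(x,t+T)=\mathbf v(x,t).$$

*Here $\mathbf v$ and the real constant $\sigma$ are analytic in the couplings, and reduce to $\mathbf v^0$ and $0$ in the Manakov limit.*

The densities are exactly periodic, and by continuity they still beat. Periodic orbits thus survive in the trap once the two chemical potentials may differ, which qualifies the nonexistence remark in [5].

**Proof of persistence.** Let $\mathcal A$ be the space of series $\sum_l\mathbf v_l(x)e^{il\omega t}$ with real coefficients and $\sum_l\|\mathbf v_l\|_\Sigma<\infty$. It is closed under products and conjugation.

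The group $\mathbb Z+\omega\mathbb Z$ is discrete, so the operators $D_l=(h-\mu_d+l\omega)^{-1}$ are uniformly bounded. They define a bounded operator $D$ on $\mathcal A$. With $\tau_3=\operatorname{diag}(1,-1)$ and $\mathcal N_g$ the cubic term of (1), we must solve

$$(-i\partial_t+h-\mu_d-\sigma\tau_3)\mathbf v+\mathcal N_g(\mathbf v)=0.\tag{21}$$

The left side is an analytic map from $D\mathcal A$ to $\mathcal A$.

The normalized Hermite functions satisfy $\|\eta_j\|_\infty\to0$, and $\eta_j'$ is a combination of $\eta_{j\pm1}$ with coefficients $O(\sqrt j)$. For a Schwartz function $B$, this gives $\|B\eta_j\|_\Sigma=o(\|\eta_j\|_\Sigma)$. The squared Hilbert–Schmidt norm of $BD_l$ on $\Sigma$ is

$$\sum_j\frac{\|B\eta_j\|_\Sigma^2}{\|\eta_j\|_\Sigma^2}\,\frac1{\left(j+\frac12-\mu_d+l\omega\right)^2}.$$

It is finite and tends to zero as $|l|\to\infty$. The linearization of (21) at the Manakov orbit is therefore an invertible operator plus a compact one. It is Fredholm of index zero.

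Undo the rotation in (3) and factor $e^{i\omega t}$ out of the bright component. The linearization then splits into $L_+$, acting on the zeroth harmonic, and the $\mathcal B_l$, acting on the harmonics $\mp l$. We showed in section III D that $L_+$ is invertible. By nonresonance, the kernel is thus spanned by $\partial_\chi\mathbf v^0$.

The linearization is symmetric for the time-averaged real $L^2$ product, so its range is the orthogonal complement of this vector. The $\sigma$-derivative of (21) is transversal to the range, because

$$\langle-\tau_3\mathbf v^0,\partial_\chi\mathbf v^0\rangle=(N_d-N_b)\sin2\chi\ne0.$$

The implicit function theorem now gives $(\mathbf v,\sigma)$, normalized by $\langle\mathbf v-\mathbf v^0,\partial_\chi\mathbf v^0\rangle=0$.

**Proof of density.** For fixed $l$, the family $\mathcal B_l$ is analytic on the connected quadrant and has compact resolvent. The dimension of its kernel is therefore minimal outside a closed nowhere dense set [13]. To find this minimum, take $N_d=0$ and $N_b$ small.

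Put $\kappa=N_b\int\eta_0^4$ and $I_j=\int\eta_0^2\eta_j^2\big/\int\eta_0^4$, so that $I_j>0$ and $I_1=\frac12$. To first order,

$$\mu_b=\tfrac12+\kappa,\qquad\mu_d=\tfrac32+\tfrac12\kappa,\qquad\omega=1-\tfrac12\kappa.$$

The bright and dark blocks of $\mathcal B_l$ decouple. Apart from the rotation mode, the eigenvalues that vanish at $\kappa=0$ belong to the bright mode $\eta_l$ and the dark mode $\eta_{l+1}$. To first order they equal

$$\kappa\left(2I_l-1+\frac l2\right)\qquad\text{and}\qquad\kappa\left(I_{l+1}+\frac{l-1}2\right).$$

Both are positive. By continuity in $N_d$, the minimal kernel dimension is $1$ for $l=1$ and $0$ for $l\ge2$.

Now fix a small closed disc in the coordinates $(\mu_d,\omega)$. At fixed $\omega$ we have $\partial_{\mu_d}\mathcal B_l=-1+\dot B$, where $\dot B$ is multiplication by a matrix with entries in $L^2\cap L^\infty$.

The potential terms of $\mathcal B_l$ are bounded uniformly in $l$. For large $l$, a unit kernel vector therefore lies within $O(1/K)$ of the span of the $\eta_j$ with $|j-l\omega|\le K$. For each fixed $K$, the norm of $\dot B$ on this span tends to zero as $l\to\infty$.

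Hence there is an $l_0$ such that $\partial_{\mu_d}\mathcal B_l$ is negative definite on $\ker\mathcal B_l$ for all $l\ge l_0$, throughout the disc. For these $l$, the singular values of $\mu_d$ are isolated on every line of constant $\omega$.

Shrink the disc to avoid the curve $N_b=N_d$ and the exceptional sets for $l<l_0$. Choose a line of rational $\omega$ that crosses it. All but countably many points of this segment are nonresonant. ∎

## V. Conclusions and future challenges

We have proved that the Floquet stability found numerically in [5] holds for every beating DD soliton of the family (3), from the linear limit to the Thomas-Fermi regime. The same proof covers the trapped DB solitons. In the original units, the negative-energy mode has frequency at most $\min(\Omega,\omega)$, so it never destabilizes the soliton through a collision with another mode. Stability is nonlinear when the bright progenitor holds at least half of the atoms. A dense set of these solitons also continues to exact periodic orbits for unequal scattering lengths.

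Several questions remain open. For $N_d>N_b$ the stability proved here is linear, and nonlinear resonances could act over long times. Theorem 2 does not decide the stability of the continued orbits, and its admissible range of couplings is not explicit. Irrational beating frequencies would require a small-divisor analysis. Finally, Proposition 1 uses the harmonic form of the trap, and it would be useful to know which other potentials admit a similar bound.
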